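\documentclass[11pt]{article}
\usepackage{amsfonts,mathrsfs,amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Theo]{Example}

\newcommand{\add}{{\rm add}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Tria}{{\rm Tria}}
\newcommand{\thick}{{\rm thick}}
\newcommand{\pd}{{\rm proj.dim}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\Dle}[1]{{\mathscr D}^{\le #1}}
\newcommand{\K}[1]{{\mathscr K}(#1)}
\newcommand{\Kb}[1]{{\mathscr K}^b(#1)}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\newcommand{\rHom}{{\mathbb R}{\rm Hom}}
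\newcommand{\lra}{\longrightarrow}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fd}{{\mathfrak d}}

\begin{document}

\begin{center}
{\Large\bf Tilting modules of higher projective dimension and\\[2pt]
recollements of derived module categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen and Xi showed that a good tilting module of projective dimension at most one gives a recollement of derived module categories, induced by a homological ring epimorphism. We study both parts of this statement in arbitrary finite projective dimension. Over any ring, if a tilting module $T$ is generated by $\kappa$ elements, with $\kappa$ infinite, then $T^{(\kappa)}$ gives a recollement of derived module categories. Its left-hand ring is an explicit quotient of a matrix ring and does not depend on $T$. The bound on the number of copies is optimal. In particular, every commutative Gorenstein ring of finite Krull dimension at least two has a good tilting module for which the kernel of the derived tensor functor is not equivalent to the derived category of any ring. Over an arbitrary commutative ring, we classify the good tilting modules whose recollement is induced by a homological ring epimorphism. For noetherian rings these are exactly the ones of projective dimension at most one, while for non-noetherian domains every projective dimension occurs.
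\end{abstract}

\tableofcontents

\section{Introduction}

A finitely generated tilting module identifies the derived category of a ring with that of its endomorphism ring. For an infinitely generated tilting module, the first category is only a quotient of the second (see \cite{Bz,BMT}), and one wants to understand what is lost in this quotient. We begin with the relevant definitions.

Let $A$ be a ring and $n\ge 0$. A left $A$-module $T$ is \emph{$n$-tilting} if

$(T1)$ $\pd(T)\le n$,

$(T2)$ $\Ext^j_A(T,T^{(\alpha)})=0$ for all $j\ge 1$ and all cardinals $\alpha$, and

$(T3)$ there is an exact sequence $0\to A\to T_0\to\cdots\to T_n\to 0$ with all $T_i\in\Add(T)$.

\smallskip\noindent
It is \emph{good} if the $T_i$ can be chosen in $\add(T)$. Two tilting modules $T$ and $T'$ are \emph{equivalent} if $\Add(T)=\Add(T')$. For a good tilting module $T$ with $B:=\End_A(T)$, put $G:=T\otimesL_B-:\D{B}\to\D{A}$. We call $\Ker(G)$ the \emph{kernel attached to $T$}.

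The main theorem of Chen and Xi \cite[Theorem 1.1(1)]{CX1} says that, for $n\le 1$, there are a homological ring epimorphism $B\to C$ and a recollement
$$\xymatrix@C=1.2cm{\D{C}\ar[r]&\D{B}\ar[r]^-{G}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\D{A}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}\vspace{0.2cm}\eqno(*)$$
Question 1 of that paper asks whether this remains true for all $n$. The question has two forms. One may ask only for a recollement $(*)$ with $C$ an ordinary ring, that is, for a triangle equivalence $\Ker(G)\simeq\D{C}$. One may also require this equivalence to be restriction along a homological ring epimorphism $B\to C$. In the latter case $T$ is called \emph{homological}.

For all $n$, the kernel is known to be the derived category of a differential graded algebra \cite{Yang,BP}. It is also the derived category of an exact category of $B$-modules \cite{CX3}, and Pan and Xu \cite{PX} have extended this to big tilting complexes. In \cite{CX2a,CX2}, Chen and Xi gave a cohomological criterion for $T$ to be homological (Lemma \ref{criterion} below), and found non-homological tilting modules over Gorenstein rings. Their examples exclude a ring epimorphism from $B$, but not a recollement $(*)$. For commutative $A$ they proved that $T$ is homological if and only if $\pd(T)\le 1$, under the additional hypothesis that $\Hom_A(T_{i+1},T_i)=0$ for $1\le i\le n-1$ (see \cite[Corollary 1.2(2)]{CX2a}).

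The purpose of this paper is to answer the first form of the question, and to settle the second form for all commutative rings. For an infinite cardinal $\kappa$, let $\Lambda_\kappa:=\End_A(A^{(\kappa)})$ be the ring of row-finite $\kappa\times\kappa$ matrices over $A$. Let $C_\kappa$ be its quotient by the ideal of matrices with only finitely many non-zero columns. Our first result reads as follows.

\begin{Theo}\label{thA}
Let $A$ be a ring and $\kappa$ an infinite cardinal.

$(1)$ Let $T$ be an $n$-tilting $A$-module generated by at most $\kappa$ elements, where $n\ge 0$ is arbitrary. Then $T^{(\kappa)}$ is good, and for $B_\kappa:=\End_A(T^{(\kappa)})$ there is a recollement
$$\xymatrix@C=1.2cm{\D{C_\kappa}\ar[r]&\D{B_\kappa}\ar[r]^-{j^!}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\D{A}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}\vspace{0.2cm}$$
with $j^!=T^{(\kappa)}\otimesL_{B_\kappa}-$.

$(2)$ Suppose that $A$ is a commutative Gorenstein ring of finite Krull dimension $n\ge 2$, and that $\kappa>|A|$. Then there is a good $n$-tilting $A$-module $T$, generated by $\kappa$ elements, with the following property: for every cardinal $1\le\lambda<\kappa$, the kernel attached to $T^{(\lambda)}$ is not triangle equivalent to the derived module category of any ring.
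\end{Theo}

Thus the recollement $(*)$ exists over every ring and in every projective dimension, once the tilting module is replaced by an equivalent one. By $(2)$, this replacement is necessary in general, and the number of copies in $(1)$ cannot be lowered. That $T^{(\kappa)}$ is good for large $\kappa$ is noted in \cite{PS}, and algebraic Calkin quotients, of which $C_\kappa$ is the basic instance, occur in a family of examples in \cite{PX}. What is new in $(1)$ is that the single ring $C_\kappa$ describes the kernel for all these modules.

Now let $A$ be commutative. For $i\ge 1$, define
$$\cG_i:=\{I\subseteq A \mbox{ a finitely generated ideal}\mid \Tor_j^A(A/I,T)=0\mbox{ for } 0\le j<i\}.$$
These sets are the data by which Hrbek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HS} classify tilting modules up to equivalence, extending the noetherian case \cite{APST}.

\begin{Theo}\label{thB}
Let $A$ be a commutative ring and $T$ a good $n$-tilting $A$-module. The following are equivalent:

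$(1)$ $T$ is homological.

$(2)$ For each $2\le i\le n$, there is an ideal $\fd_i$ of $A$ that contains a member of $\cG_{i-1}$ and satisfies $I\fd_i=\fd_i$ for all $I\in\cG_i$.
\end{Theo}

For $n\le 1$ condition $(2)$ is empty, in accordance with \cite{CX1}. Unlike the criterion in \cite{CX2}, it involves only ideals of $A$, and it can be checked without knowing the module $T$. The two theorems have the following consequences.

\begin{Koro}\label{cor}
$(1)$ A good tilting module $T$ over a commutative noetherian ring $A$ is homological if and only if $\pd(T)\le 1$. More precisely, if $m:=\pd(T)\ge 2$, then $\Ext^m_A(T,A)\otimes_AT\ne 0$.

$(2)$ For each $n\ge 2$, there is a countable integral domain with a homological good tilting module of projective dimension exactly $n$.

$(3)$ Let $A$ be a commutative Gorenstein ring of finite Krull dimension. Then every good tilting $A$-module gives a recollement $(*)$ if and only if $\dim(A)\le 1$.
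\end{Koro}

So the additional hypothesis in \cite[Corollary 1.2(2)]{CX2a} can be removed for noetherian rings, but not for all commutative rings. To the best of our knowledge, the first assertion of $(1)$ was suggested for Gorenstein rings by Bazzoni; compare the open questions at the end of \cite{CX2a}. Note also that Theorem \ref{thA}(1) and Corollary \ref{cor}(1) together produce many recollements $(*)$ for which $T$ is not homological.

The paper is organized as follows. Section \ref{s2} fixes notation and lists the known results that we use. The two parts of Theorem \ref{thA} are proved in Sections \ref{s3} and \ref{s4}, the latter together with Corollary \ref{cor}(3). In Section \ref{s5} we prove Theorem \ref{thB} and Corollary \ref{cor}(1). Section \ref{s6} contains the examples for Corollary \ref{cor}(2), and two questions that we leave open.

\section{Preliminaries}\label{s2}

In this section, we fix our conventions and collect some facts on tilting modules and their kernels.

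\subsection{Some conventions}

Rings have an identity, and modules are left modules. The composite of $f:X\to Y$ and $g:Y\to Z$ is written $fg$, so that a module $M$ is a right $\End_A(M)$-module. We write $\Add(M)$ (respectively, $\add(M)$) for the category of direct summands of arbitrary (respectively, finite) direct sums of copies of $M$.

The homotopy category and the unbounded derived category of $A$-modules are $\K{A}$ and $\D{A}$. We write $X\in\Dle{d}$ if $H^j(X)=0$ for all $j>d$, and $\sigma^{\ge i}X$, $\sigma^{\le i}X$ for the brutal truncations of a complex $X$. The smallest thick subcategory containing $X$ is $\thick(X)$, and the smallest triangulated subcategory containing $X$ and closed under coproducts is $\Tria(X)$. The subcategory of compact objects of a triangulated category $\mathcal D$ is ${\mathcal D}^c$. We put $X^*:=\rHom_A(X,A)$. Recollements are understood as in \cite{BBD}.

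For a tilting module $T$, the class $T^\perp:=\{M\mid \Ext^j_A(T,M)=0\mbox{ for all }j\ge 1\}$ is its \emph{tilting class}. It contains $\Add(T)$ and all injective modules.

\subsection{Tilting modules and their kernels}

Let $T$ be an $n$-tilting $A$-module, $B:=\End_A(T)$, and $H:=\rHom_A(T,-):\D{A}\to\D{B}$. By $(T2)$, the functor $\Kb{\Add(T)}\to\D{A}$ is fully faithful. The category $\Kb{\add(T)}$ is equivalent to $\Kb{\add(B)}$, hence idempotent complete. So its essential image is $\thick(T)$, and $H$ restricts to an equivalence
$$\thick(T)\stackrel{\simeq}{\lra}\thick(B)=\D{B}^c.$$

The next lemma is the finite type theorem \cite{BS}, combined with \cite[Corollary 6.14]{GT}.

\begin{Lem}\label{finitetype}
The module $T$ is a direct summand of a module $M$ that is the union of a continuous well-ordered chain $(M_\beta)$, with $M_0=0$, in which each $M_{\beta+1}/M_\beta$ has a resolution of length at most $n$ by finitely generated projective modules.
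\end{Lem}

For the rest of this section, $T$ is good. Let $\cpx{T}$ be the complex $T_0\to\cdots\to T_n$ in degrees $0,\dots,n$, with $T_i\in\add(T)$, and put $Q:=\Hom_A(T,\cpx{T})$. Then $\cpx{T}\simeq A$ in $\D{A}$, and $Q\simeq H(A)$ is a bounded complex of finitely generated projective $B$-modules. Since $\Hom_B(Q,B)\simeq\Hom_A(\cpx{T},T)$ is a projective resolution of $T_B$, we have
$$\Ker(G)=Q^{\perp}:=\{Y\in\D{B}\mid \Hom_{\D{B}}(Q,Y[j])=0\mbox{ for all }j\in\mathbb Z\}.$$

\begin{Lem}\label{BMT} {\rm (\cite[Theorem 2.2]{BMT}; see also \cite{CX3})}
The counit $GH\to {\rm Id}$ is invertible, and there is a recollement
$$\xymatrix@C=1.2cm{\Ker(G)\ar[r]&\D{B}\ar[r]^-{G}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\D{A}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}.\vspace{0.2cm}$$
\end{Lem}

In particular, $(*)$ exists if and only if $\Ker(G)\simeq\D{C}$. Let ${\bf L}:\D{B}\to\Ker(G)$ be the left adjoint of the inclusion. It is the Bousfield localization with kernel $\Tria(Q)$. We write $\Phi$ for the restriction of ${\bf L}H$ to $\thick(T)$.

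\begin{Lem}\label{neeman}
$(1)$ The functor $\Phi$ induces a fully faithful functor $\thick(T)/\thick(A)\to\Ker(G)^c$, and identifies $\Ker(G)^c$ with the idempotent completion of $\thick(T)/\thick(A)$.

$(2)$ If $W\in\Ker(G)^c$ and $N$ is odd, then $W\oplus W[N]\simeq\Phi(X)$ for some $X\in\thick(T)$.
\end{Lem}

{\it Proof.} Part $(1)$ is Neeman's localization theorem \cite[Theorem 2.1]{Ne} for $\Tria(Q)\subseteq\D{B}$. By \cite[Theorem 2.1]{Th}, a dense triangulated subcategory contains every object whose class in $K_0$ is zero. This gives $(2)$. $\square$

\begin{Lem}\label{criterion} {\rm (Chen and Xi)}
The module $T$ is homological if and only if $T^*\otimesL_AT\in\Dle{1}$.
\end{Lem}

{\it Proof.} Let $\cpx{P}$ be a projective resolution of $T$. By \cite[Theorem 1.1]{CX2}, $T$ is homological if and only if $H^j(\Hom_A(\cpx{P},A)\otimes_AT)=0$ for all $j\ge 2$. This complex computes the derived tensor product. Indeed, the terms of $\Hom_A(\cpx{P},A)$ are summands of products $A^\alpha$. For $j>0$, the functor $\Tor_j^A(A^\alpha,-)$ vanishes on modules with a resolution by finitely generated projectives, and hence on $T$ by Lemma \ref{finitetype}. $\square$

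\section{Recollements from direct sums of tilting modules}\label{s3}

In this section, we prove Theorem \ref{thA}(1). The point is that a large direct sum of copies of $T$ generates the same thick subcategory as a free module. We first note that goodness is a property of this subcategory.

\begin{Lem}\label{good}
An $n$-tilting module $U$ with $A\in\thick(U)$ is good.
\end{Lem}

{\it Proof.} Choose $X\in\Kb{\add(U)}$ with $X\simeq A$ in $\D{A}$. By $(T3)$ and the full faithfulness of $\Kb{\Add(U)}\to\D{A}$, the complex $X$ is homotopy equivalent to a complex concentrated in degrees $0,\dots,n$. So its identity is homotopic to a chain map vanishing outside these degrees. If the highest non-zero term of $X$ has degree $t>n$, then $X^{t-1}\to X^t$ is a split epimorphism. If the lowest one has degree $s<0$, then $X^s\to X^{s+1}$ is a split monomorphism. After removing contractible summands, $X$ is concentrated in degrees $0,\dots,n$, and it gives the required exact sequence. $\square$

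\begin{Prop}\label{thickeq}
If $T$ is an $n$-tilting module generated by at most $\kappa$ elements, with $\kappa$ infinite, then $\thick(T^{(\kappa)})=\thick(A^{(\kappa)})$.
\end{Prop}

{\it Proof.} {\bf Step (1).} We show $A^{(\kappa)}\in\thick(T^{(\kappa)})$.

Take the sequence in $(T3)$, and choose a set $\Omega$ with $T_i\oplus T^{(\Omega)}\simeq T^{(\Omega)}$ for all $i$. Adding contractible complexes, we get a quasi-isomorphism $A\to X$, where $X$ is concentrated in degrees $0,\dots,n+1$ and has all these terms equal to $T^{(\Omega)}$. Choose a finite $\Omega_0\subseteq\Omega$ such that $T^{(\Omega_0)}$ contains the image of $A$. Since $T$ has at most $\kappa$ generators, we can successively choose $\Omega_{i+1}\subseteq\Omega$ of cardinality at most $\kappa$ such that the differential maps $T^{(\Omega_i)}$ into $T^{(\Omega_{i+1})}$. These terms form a subcomplex $X'$ through which $A\to X$ factors. Hence $A$ is a direct summand of $X'$ in $\D{A}$. Then $A^{(\kappa)}$ is a direct summand of $X'^{(\kappa)}$, whose terms lie in $\add(T^{(\kappa)})$.

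{\bf Step (2).} We show $T^{(\kappa)}\in\thick(A^{(\kappa)})$, by a form of Hill's lemma.

Let $M$ be as in Lemma \ref{finitetype}. Let $P_\beta$ be a resolution of $M_{\beta+1}/M_\beta$ of length at most $n$ by finitely generated projectives. The horseshoe lemma and transfinite induction give a projective resolution $P$ of $M$ with the following properties. As a graded module, $P=\bigoplus_\beta P_\beta$. Each $\bigoplus_{\beta<\gamma}P_\beta$ is a subcomplex, and the successive quotients are the complexes $P_\beta$.

Call a set $\Gamma$ of indices closed if $P_\Gamma:=\bigoplus_{\beta\in\Gamma}P_\beta$ is a subcomplex. Since the $P_\beta$ are finitely generated, every set of at most $\kappa$ indices lies in a closed set of at most $\kappa$ indices. For closed $\Gamma$, both $P_\Gamma$ and $P/P_\Gamma$ are filtered by some of the complexes $P_\beta$, so they have cohomology only in degree zero. Thus $P_\Gamma$ resolves a submodule $M_\Gamma$ of $M$. Choose a closed $\Gamma$ with $|\Gamma|\le\kappa$ and $T\subseteq M_\Gamma$. Then $T$ is a direct summand of $M_\Gamma$. Hence $T^{(\kappa)}$ is a direct summand of $P_\Gamma^{(\kappa)}$ in $\D{A}$, and the terms of this bounded complex lie in $\add(A^{(\kappa)})$. $\square$

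\medskip
{\bf Proof of Theorem \ref{thA}(1).} By Proposition \ref{thickeq} and Lemma \ref{good}, $T^{(\kappa)}$ is good. Let $G$, $H$ and $Q$ refer to this module, and put $\Lambda:=\Lambda_\kappa$. By Proposition \ref{thickeq}, $H(A^{(\kappa)})$ generates $\D{B_\kappa}^c$ as a thick subcategory. It has no self-extensions in non-zero degrees, and its endomorphism ring is $\Lambda$. By derived Morita theory \cite{Ri,Ke}, there is a triangle equivalence $\Psi:\D{\Lambda}\to\D{B_\kappa}$ that sends $\Lambda$ to $H(A^{(\kappa)})$, compatibly with the identification of endomorphism rings.

For $\alpha<\kappa$, let $e_\alpha\in\Lambda$ be the projection onto the $\alpha$-th summand, and put $e:=e_0$. Then $\Psi(\Lambda e)\simeq H(A)\simeq Q$. So $\Psi$ restricts to an equivalence
$$(\Lambda e)^\perp\stackrel{\simeq}{\lra}Q^\perp=\Ker(G).$$

The kernel of $\Lambda\to C_\kappa$ is the idempotent ideal $\mathfrak f=\Lambda e\Lambda=\bigoplus_\alpha\Lambda e_\alpha$. As a left module, it is isomorphic to $(\Lambda e)^{(\kappa)}$. Hence $C_\kappa\otimesL_\Lambda\mathfrak f=\mathfrak f/\mathfrak f^2=0$, and $\Lambda\to C_\kappa$ is a homological ring epimorphism. Since $eC_\kappa=0$, restriction embeds $\D{C_\kappa}$ in $(\Lambda e)^\perp$ as a triangulated subcategory closed under coproducts. The triangle $\mathfrak f\to\Lambda\to C_\kappa\to\mathfrak f[1]$ shows that $C_\kappa$ is the reflection of $\Lambda$ in $(\Lambda e)^\perp$, and therefore a compact generator of this category. Thus $\D{C_\kappa}\simeq(\Lambda e)^\perp\simeq\Ker(G)$, and Lemma \ref{BMT} gives the recollement. $\square$

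\medskip
{\it Remark.} The proof shows that $B_\kappa$ is derived equivalent to $\Lambda_\kappa$. Under this equivalence, the kernel comes from the surjective homological ring epimorphism $\Lambda_\kappa\to C_\kappa$. By Corollary \ref{cor}(1), it need not come from any ring epimorphism starting in $B_\kappa$.

\section{Kernels that are not derived module categories}\label{s4}

In this section, $A$ is commutative. We first compute morphisms between compact objects of the kernel, and then prove Theorem \ref{thA}(2).

\subsection{Morphisms in the kernel}

For bounded complexes $X$ and $Y$, let $\Theta(X,Y)\in\D{A}$ be the cone of the canonical morphism
$$\theta_{X,Y}:X^*\otimesL_AY\lra\rHom_A(X,Y).$$
The next result is the usual formula for morphisms modulo perfect complexes. We include a proof in our setting.

\begin{Prop}\label{hom}
Let $T$ be a good tilting module. For $X,Y\in\thick(T)$ and $j\in\mathbb Z$,
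$$\Hom_{\D{B}}(\Phi(X),\Phi(Y)[j])\simeq H^j(\Theta(X,Y)).$$
\end{Prop}

{\it Proof.} Choose an injective resolution $A\to\mathbb I$, a bounded complex $P$ of projective modules isomorphic to $Y$, and an injective resolution $\mathbb I\otimes_AP\to\mathbb J$. Then $\theta_{X,Y}$ is represented by the chain map $\Hom_A(X,\mathbb I)\otimes_AP\to\Hom_A(X,\mathbb J)$, which is natural in the complex $X$. In particular, $\theta_{T,Y}$ is a map of complexes of $B$-modules. Let $Z\in\D{B}$ be its cone. If $M$ is a bounded complex of finitely generated projective $B$-modules, then adjunction identifies $\Hom_B(M,\theta_{T,Y})$ with $\theta_{T\otimes_BM,Y}$. Hence
$$\Hom_{\D{B}}(M,Z[j])\simeq H^j(\Theta(T\otimes_BM,Y)).$$
For $M=Q$ the right-hand side vanishes, because $T\otimes_BQ\simeq A$. So $Z\in\Ker(G)$. The source of $\theta_{T,Y}$ lies in $\Tria(Q)$, and its target is $H(Y)$. Therefore $Z\simeq\Phi(Y)$. Now take $M\simeq H(X)$, and use that $\bf L$ is left adjoint to the inclusion. $\square$

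\subsection{Gorenstein rings}

Let $A$ be Gorenstein of finite Krull dimension $n\ge 2$. We use the following standard facts (see \cite{EJ,AHT}). The minimal injective resolution of $A$ has $i$-th term $\bigoplus_{{\rm ht}(\fp)=i}E(A/\fp)$, where $E(-)$ denotes the injective envelope. The module $\bigoplus_{\fp}E(A/\fp)$ is $n$-tilting.

Fix a maximal ideal $\fm$ of height $n$, and put
$$k:=A/\fm,\qquad E:=E(k),\qquad U:=\bigoplus_{\fp\ne\fm}E(A/\fp).$$
Then $\Hom_A(E,U^{(\alpha)})=0$ for all $\alpha$, and $\End_A(E)$ is the $\fm$-adic completion $\widehat A$, which is noetherian. It follows that $E^*\simeq\widehat A[-n]$. Moreover, $k^*\simeq k[-n]$. The ring $A$ is infinite and has at most $|A|$ ideals, and each $E(A/\fp)$ is countably generated over $A_\fp$. So $U$ and $E$ have cardinality at most $|A|$.

For $X\in\D{A}$, let $\mu_i(X):=\dim_k\Hom_{\D{A}}(k,X[i])$ be the $i$-th Bass number at $\fm$. If $X$ is a minimal bounded complex of injective modules, then $\mu_i(X)$ is the number of copies of $E$ in $X^i$.

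\begin{Lem}\label{twofacts}
$(1)$ $H^{n-1}(\Theta(E,E))\ne 0$.

$(2)$ Let $X$ be isomorphic to a bounded complex of projective modules, and suppose that $\Theta(X,X)\in\Dle{N}$. If $\mu_a(X)$ and $\mu_b(X)$ are infinite, then $b-a\le N$.
\end{Lem}

{\it Proof.} $(1)$ We have $E^*\otimesL_AE\simeq(\widehat A\otimes_AE)[-n]\simeq E[-n]$ and $\rHom_A(E,E)\simeq\widehat A$. As $n\ge 2$, we get $H^{n-1}(\Theta(E,E))\simeq E$.

$(2)$ Let $P\simeq X$ be a bounded complex of projective modules, and put $V:=k\otimes_AP$. Since $k$ has a resolution by finitely generated projective modules,
$$\rHom_A(k,X)\simeq k^*\otimesL_AX\simeq V[-n].$$
So $\mu_i(X)=\dim_kH^{i-n}(V)$.

The complex $\Theta(X,X)$ is the cone of $\Hom_A(P,A)\otimes_AP\to\Hom_A(P,P)$. Since $A$ is noetherian, products of flat modules are flat and $k\otimes_A-$ commutes with products. Thus both complexes consist of flat modules, and $k\otimesL_A\Theta(X,X)$ is the cone of
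$$\Hom_k(V,k)\otimes_kV\lra\Hom_k(V,V).$$
The $j$-th cohomology of this cone is $\bigoplus_i\Hom_k(H^i(V),H^{i+j}(V))$ modulo the maps of finite rank. It is non-zero for $j=b-a$. On the other hand, $k\otimesL_A\Theta(X,X)\in\Dle{N}$. $\square$

\medskip
{\bf Proof of Theorem \ref{thA}(2).} Let $T:=U\oplus E^{(\kappa)}$. It is generated by $\kappa$ elements. Fix $1\le\lambda<\kappa$, and put
$$T':=T^{(\lambda)}\simeq U^{(\lambda)}\oplus E^{(\kappa)},\qquad \nu:=\max\{|A|,\lambda\}<\kappa.$$
The minimal injective resolution of $A$ shows that $T'$ is a good $n$-tilting module. Let $B$, $G$, $H$, $Q$ and $\Phi$ refer to $T'$.

Suppose that $\Ker(G)\simeq\D{C}$ for a ring $C$. Then $\Ker(G)$ has a compact generator $W$ with $\Hom(W,W[j])=0$ for $j\ne 0$. Fix an odd integer $N>n$. By Lemma \ref{neeman}(2), there is $X\in\thick(T')$ with $\Phi(X)\simeq W\oplus W[N]$. Proposition \ref{hom} gives
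\begin{equation}\label{gap}
H^j(\Theta(X,X))=0\quad\mbox{for } j\notin\{-N,0,N\}.
\end{equation}
We shall show that a shift of $E$ is a direct summand of $X$. Since $0<n-1<N$, this will contradict (\ref{gap}) and Lemma \ref{twofacts}(1).

{\bf Step (1).} The set $\Sigma:=\{i\mid\mu_i(X)\mbox{ is infinite}\}$ contains no two consecutive integers.

Let $\mathcal A$ be the abelian category of $k$-vector spaces modulo the Serre subcategory of finite-dimensional ones. The homological functor $\Hom_{\D{A}}(k,-):\thick(T')\to\mathcal A$ vanishes on $\thick(A)$, so it factors through the Verdier quotient. Since $\mathcal A$ is idempotent complete, Lemma \ref{neeman}(1) extends it to an additive functor $h:\Ker(G)^c\to\mathcal A$. Put $\Sigma':=\{i\mid h(W[i])\ne 0\}$. From $\Phi(X[i])\simeq W[i]\oplus W[i+N]$ we get
$$\Sigma=\Sigma'\cup(\Sigma'-N).$$
By (\ref{gap}) and Lemma \ref{twofacts}(2), any two elements of $\Sigma$ differ by at most $N$. So $\Sigma'$ has at most one element, and the claim follows because $N\ge 3$.

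{\bf Step (2).} There is an integer $c$ with $\mu_c(X)>\nu$.

The compact object $Q\oplus H(X)$ generates $\D{B}$. Indeed, an object right orthogonal to all its shifts lies in $\Ker(G)$ and is right orthogonal to all shifts of $W$, so it is zero. Hence $\thick(Q\oplus H(X))=\D{B}^c$, that is, $\thick(A\oplus X)=\thick(T')$. The complexes $Y$ with $\mu_i(Y)\le\nu$ for all $i$ form a thick subcategory of $\D{A}$. It contains $A$, but not $E^{(\kappa)}$. So it does not contain $X$.

{\bf Step (3).} The complex $E[-c]$ is a direct summand of $X$.

We may take $X$ to be a bounded complex with terms in $\add(T')$. After removing a contractible summand, it is a minimal complex of injective modules. Then $X^i=U^i\oplus E^{(\mu_i(X))}$, where $U^i$ is a direct sum of modules $E(A/\fp)$ with $\fp\ne\fm$. As $U^i$ is the quotient of $X^i$ by its $\fm$-torsion submodule, we have $U^i\in\add(U^{(\lambda)})$, and so $|U^i|\le\nu$.

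By Step (1), $\mu_{c-1}(X)$ and $\mu_{c+1}(X)$ are finite. Therefore $|X^{c-1}|\le\nu$, and $\Hom_A(E,X^{c+1})$ is a finitely generated $\widehat A$-module. Let $\iota_\alpha:E\to X^c$ and $\pi_\alpha:X^c\to E$ be the inclusions and projections of the copies of $E$ in $X^c$. Each element of $X^c$ is killed by almost all $\pi_\alpha$, and $\mu_c(X)>\nu$. So the set
$$\Omega:=\{\alpha\mid d^{c-1}\pi_\alpha=0\}$$
is infinite. Since $\widehat A$ is noetherian, the submodule of $\Hom_A(E,X^{c+1})$ generated by the maps $\iota_\beta d^c$ with $\beta\in\Omega$ is generated by those with $\beta$ in a finite subset $\Omega_0$. Pick $\alpha\in\Omega\setminus\Omega_0$, and write $\iota_\alpha d^c=\sum_{\beta\in\Omega_0}r_\beta\iota_\beta d^c$ with $r_\beta\in\End_A(E)$. Then $u:=\iota_\alpha-\sum_{\beta\in\Omega_0}r_\beta\iota_\beta$ satisfies
$$ud^c=0\qquad\mbox{and}\qquad u\pi_\alpha=1_E.$$
Thus $u$ and $\pi_\alpha$ define chain maps $E[-c]\to X\to E[-c]$ whose composite is the identity. This finishes the proof. $\square$

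\medskip
{\bf Proof of Corollary \ref{cor}(3).} If $\dim(A)\le 1$, then every module of finite projective dimension has projective dimension at most one, and \cite[Theorem 1.1(1)]{CX1} applies. If $\dim(A)\ge 2$, apply Theorem \ref{thA}(2) with $\lambda=1$. $\square$

\section{Homological tilting modules over commutative rings}\label{s5}

Throughout this section, $A$ is a commutative ring and $T$ is a good $n$-tilting $A$-module. We keep the notation $B$, $\cpx{T}$, $Q$ of Section \ref{s2}.

\subsection{The ideals associated with a tilting module}

A subset of ${\rm Spec}(A)$ is \emph{Thomason} if it is a union of closed sets $V(I)$ with $I$ finitely generated. We use the following classification.

\begin{Lem}\label{HS} {\rm \cite[Section 6]{HS}}
The $n$-tilting classes of $A$-modules correspond bijectively to the chains $Z_1\supseteq\cdots\supseteq Z_n$ of Thomason sets such that $\Ext^j_A(A/I,A)=0$ whenever $I$ is finitely generated, $V(I)\subseteq Z_i$ and $j<i$. The class corresponding to such a chain consists of the modules $M$ with $\Tor_j^A(A/I,M)=0$ for all these $I$ and $j$.
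\end{Lem}

Let $(Z_i)$ be the chain corresponding to $T^\perp$, and put $Z_i:=\emptyset$ for $i>n$. Let $\cV$ be the class of bounded complexes $Y\in\Dle{0}$ with $\Hom_{\D{A}}(T,Y[j])=0$ for all $j>0$.

\begin{Lem}\label{aisle}
$(1)$ A bounded complex $Y\in\Dle{0}$ lies in $\cV$ if and only if $A/I\otimesL_AY\in\Dle{-l}$ for all $l\ge 1$ and all finitely generated ideals $I$ with $V(I)\subseteq Z_l$.

$(2)$ Let $X\in\D{A}$ satisfy $X\otimesL_AT\in\Dle{d}$. If $i\ge 1$ and $\fp\notin Z_i$, then $X_\fp\in\Dle{d+i-1}$.

$(3)$ $\cG_i$ consists of the finitely generated ideals $I$ with $V(I)\subseteq Z_i$. In particular, it is closed under products of ideals.

$(4)$ $\cG_i=\{A\}$ if and only if $i>\pd(T)$.
\end{Lem}

{\it Proof.} $(1)$ Let $\cV'$ be the class defined by the stated condition. Both $\cV$ and $\cV'$ are closed under extensions and under $[1]$. By Lemma \ref{HS}, the modules in either class are exactly those in $T^\perp$, and these include the injective modules. Truncating an injective resolution of $Y$ gives a triangle $M\to Y\to Y'\to M[1]$, in which $M$ is a module and $Y'$ is a bounded complex of injectives in negative degrees. Both $Y'$ and $Y'[-1]$ lie in $\cV\cap\cV'$. Hence each of the conditions $Y\in\cV$ and $Y\in\cV'$ is equivalent to $M\in T^\perp$.

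$(2)$ If $Y\in\cV$, then $H(Y)\in\Dle{0}$ and $Y\simeq T\otimesL_BH(Y)$ by Lemma \ref{BMT}. Therefore
$$X\otimesL_AY\simeq(X\otimesL_AT)\otimesL_BH(Y)\in\Dle{d}.$$
We apply this to $Y=A_\fp[i-1]$, which lies in $\cV$ by $(1)$. Indeed, for $l\ge i$ we have $A/I\otimes_AA_\fp=0$, and for $l<i$ the condition holds for degree reasons.

$(3)$ If $V(I)\subseteq Z_i$, then $I\in\cG_i$ because $T\in T^\perp$. Conversely, let $I\in\cG_i$. By $(2)$ with $X=A/I$ and $d=-i$, we have $(A/I)_\fp=0$ for all $\fp\notin Z_i$.

$(4)$ If $i>\pd(T)$ and $I\in\cG_i$, then $A/I\otimesL_AT=0$. So $A/I=0$, since $A\in\thick(T)$. If $\cG_i=\{A\}$, then $(1)$ and $(3)$ give $M[i-1]\in\cV$ for every module $M$. Thus $\Ext^i_A(T,-)=0$. $\square$

\subsection{General case: Arbitrary commutative rings}

The necessity in Theorem \ref{thB} rests on the following factorization. It turns the vanishing in Lemma \ref{criterion} into a statement about a single finitely generated ideal.

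\begin{Prop}\label{factor}
Let $1\le d<i$, and suppose that $T^*\otimesL_AT\in\Dle{d}$. Put $Y:=\sigma^{\le i-1}\cpx{T}$. Then there is $J\in\cG_{i-d}$ such that

$(1)$ for each $a\in J$, multiplication by $a$ on $A$ factors in $\D{A}$ through $Y$; and

$(2)$ $J\subseteq I$ for all $I\in\cG_i$.
\end{Prop}

{\it Proof.} Let $\mathfrak a\subseteq A$ be the annihilator of the inclusion $\iota:\sigma^{\ge i}\cpx{T}\to\cpx{T}$, viewed as an element of the $A$-module
$$\Hom_{\K{A}}(\sigma^{\ge i}\cpx{T},\cpx{T})\simeq\Hom_{\K{B}}(\sigma^{\ge i}Q,Q).$$
Let $\fp\notin Z_{i-d}$. Since $Q\simeq T^*$ in $\D{A}$, Lemma \ref{aisle}(2) gives $Q_\fp\in\Dle{i-1}$. The complex $\sigma^{\ge i}Q$ is bounded and consists of finitely generated projective $B$-modules in degrees at least $i$. Hence
$$\Hom_{\K{B}}(\sigma^{\ge i}Q,Q)_\fp\simeq\Hom_{\K{B}}(\sigma^{\ge i}Q,Q_\fp)=0.$$
So $\mathfrak a\not\subseteq\fp$. This shows $V(\mathfrak a)\subseteq Z_{i-d}$.

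It follows that $\mathfrak a$ contains some $J\in\cG_{i-d}$. Otherwise, Zorn's lemma would give an ideal $\fp\supseteq\mathfrak a$ that is maximal among those containing no member of $\cG_{i-d}$. It would be prime, as $\cG_{i-d}$ is closed under products, and it would lie outside $Z_{i-d}$.

For $a\in J$ we have $a\iota=0$. So multiplication by $a$ on $\cpx{T}\simeq A$ factors through the cone $Y$ of $\iota$. This proves $(1)$. As $Y[i-1]\in\cV$, Lemma \ref{aisle} gives
\begin{equation}\label{Ybound}
A/I\otimesL_AY\in\Dle{i-1-l}\quad\mbox{for all } l\ge 1 \mbox{ and } I\in\cG_l.
\end{equation}
If $I\in\cG_i$, then multiplication by $a\in J$ on $A/I$ factors through $H^0(A/I\otimesL_AY)=0$. This proves $(2)$. $\square$

\medskip
For the sufficiency we need a flat module, built on a tree of words in the manner of \cite{FS,Hr}. Let $J$ be an ideal with generators $y_1,\dots,y_r$. For $m\ge 0$, let $F_m$ be the free module with basis $(e_w)$, where $w$ runs over the words of length $m$ in the letters $1,\dots,r$. Define $F_J$ to be the direct limit of the maps
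$$F_m\lra F_{m+1},\qquad e_w\mapsto\sum_{l=1}^ry_le_{wl}.$$
Let $e\in F_J$ be the image of the basis element of $F_0$.

\begin{Lem}\label{flat}
The module $F_J$ is flat, and $JF_J=F_J$. If $M$ is a module with $JM=M$, then every element of $M$ is the image of $e$ under a homomorphism $F_J\to M$.
\end{Lem}

{\it Proof.} The first assertion is clear from the construction. For the second, let $x_\emptyset\in M$, and recursively choose $x_{wl}\in M$ with $x_w=\sum_ly_lx_{wl}$. Then $e_w\mapsto x_w$ defines the homomorphism. $\square$

\medskip
{\bf Proof of Theorem \ref{thB}.} $(1)\Rightarrow(2)$. By Lemma \ref{criterion}, we can apply Proposition \ref{factor} with $d=1$. Fix $2\le i\le n$, and let $J\in\cG_{i-1}$ and $Y$ be as given there. Since $J^2\in\cG_{i-1}$, we have $A/J^2\otimesL_AY\in\Dle{0}$ by (\ref{Ybound}). Put
$$M:=H^0(A/J^2\otimesL_AY).$$
For $I\in\cG_i$, another application of (\ref{Ybound}) gives
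$$M/IM\simeq H^0\big(A/J^2\otimesL_A(A/I\otimesL_AY)\big)=0.$$

Define the ideal $\fd_i\supseteq J^2$ by letting $\fd_i/J^2$ be the sum of the images of all homomorphisms $M\to A/J^2$. Then $\fd_i=I\fd_i+J^2$ for all $I\in\cG_i$. For $a\in J$, multiplication by $a$ on $A/J^2$ factors through $M$, by Proposition \ref{factor}(1). Hence $J\subseteq\fd_i$. Finally, Proposition \ref{factor}(2) gives $J^2\subseteq IJ\subseteq I\fd_i$. So $\fd_i=I\fd_i$, as required.

\smallskip
$(2)\Rightarrow(1)$. For $2\le i\le n$, choose $J_{i-1}\in\cG_{i-1}$ with $J_{i-1}\subseteq\fd_i$, and put $J_n:=A$. Fix $2\le i\le n$. Then
\begin{equation}\label{nested}
J_i\subseteq I\quad\mbox{for all } I\in\cG_{i+1}.
\end{equation}
For $i<n$ this holds because $J_i\subseteq\fd_{i+1}=I\fd_{i+1}$, and for $i=n$ because $\cG_{n+1}=\{A\}$.

Put $F:=F_{J_i}$ and $M:=F\otimes_A\fd_i$. We check $M[i-1]\in\cV$ with Lemma \ref{aisle}(1). Let $I\in\cG_l$. If $l<i$, the condition holds for degree reasons. If $l=i$, it holds because $IM=M$. If $l>i$, then $IF=F$ by (\ref{nested}), and the flatness of $F$ gives
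$$A/I\otimesL_AM\simeq(F/IF)\otimesL_A\fd_i=0.$$
Consequently, $\Ext^i_A(T,M)=0$.

Let $a,b\in\fd_i$. As $J_i\fd_i=\fd_i$, Lemma \ref{flat} gives a homomorphism $\varphi:F\to\fd_i\subseteq A$ with $\varphi(e)=a$. Multiplication by $ab$ on $A$ is the composite of
$$A\to M,\quad 1\mapsto e\otimes b,\qquad\mbox{and}\qquad M\to A,\quad f\otimes x\mapsto\varphi(f)x.$$
So $\fd_i^2$ annihilates $\Ext^i_A(T,A)$. In particular, so does $I:=J_{i-1}^2\in\cG_{i-1}$. Therefore
$$\Ext^i_A(T,A)\otimesL_AT\simeq\Ext^i_A(T,A)\otimesL_{A/I}(A/I\otimesL_AT)\in\Dle{1-i}.$$
Thus $H^i(T^*)[-i]\otimesL_AT\in\Dle{1}$ for $2\le i\le n$. The same is trivially true for $i=0,1$. Since $T^*$ is a finite extension of the complexes $H^i(T^*)[-i]$, we get $T^*\otimesL_AT\in\Dle{1}$. By Lemma \ref{criterion}, $T$ is homological. $\square$

\subsection{Special case: Noetherian rings}

{\bf Proof of Corollary \ref{cor}(1).} Let $m=\pd(T)\ge 2$, and suppose that $\Ext^m_A(T,A)\otimes_AT=0$. Then $T^*\otimesL_AT\in\Dle{m-1}$. By Lemma \ref{aisle}, there is a proper ideal $I\in\cG_m$, and all its powers lie in $\cG_m$. Proposition \ref{factor}, with $d=m-1$ and $i=m$, gives $J\in\cG_1$ with $J\subseteq\bigcap_tI^t$. By Krull's intersection theorem, $(1-x)J=0$ for some $x\in I$. But $\Hom_A(A/J,A)=0$ by Lemma \ref{HS}. So $x=1$, a contradiction.

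Hence $H^m(T^*\otimesL_AT)\simeq\Ext^m_A(T,A)\otimes_AT\ne 0$, and $T$ is not homological by Lemma \ref{criterion}. If $\pd(T)\le 1$, then $T$ is homological by \cite{CX1}. $\square$

\section{Examples and open questions}\label{s6}

In this section, we construct homological tilting modules of every projective dimension over commutative domains. A sequence $y_1,\dots,y_s$ in a commutative ring $R$ is \emph{weakly regular} if each $y_j$ is a non-zero-divisor on $R/(y_1,\dots,y_{j-1})$. This property is preserved by taking powers of the $y_j$, by flat base change and by direct limits. If an ideal $I$ contains such a sequence, then $\Ext^j_R(R/I,R)=0$ for $j<s$.

In projective dimension two there is a small example.

\begin{Bsp}
Let $k$ be a field, $R:=k[x,y]$, $K:=k(x,y)$, and
$$A:=R+tK[t]\subseteq K[t],\qquad \fd:=tK[t].$$
Then $x\fd=\fd$ and $A/xA\simeq k[y]$, so $x,y$ is a regular sequence in $A$. As $t\in xA$, the chain $Z_1:=V(t)\supseteq Z_2:=V(x,y)$ satisfies the conditions of Lemma \ref{HS}. Let $T$ be a good tilting module for the corresponding class. It has projective dimension two. The ideal $\fd$ contains $tA\in\cG_1$. Every $I\in\cG_2$ contains a power of $x$, so $I\fd=\fd$. By Theorem \ref{thB}, $T$ is homological.
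\end{Bsp}

For larger $n$, the ideal $\fd_n$ must contain an ideal of grade at least $n-1$. We obtain such ideals from the following well-known fact on generic linear combinations (compare \cite{Ho}).

\begin{Lem}\label{generic}
Let $R$ be a commutative ring, and suppose that the ideal generated by ${\bf b}=(b_1,\dots,b_r)$ contains a weakly regular sequence of length $s$. Then the elements $a_j:=\sum_lb_lu_{jl}$, $1\le j\le s$, form a weakly regular sequence in the polynomial ring $R[u_{jl}\mid 1\le j\le s,\ 1\le l\le r]$.
\end{Lem}

{\it Proof.} Put $R_0:=R$ and $R_j:=R_{j-1}[u_{j1},\dots,u_{jr}]/(a_j)$. The Koszul cohomology $H^t({\bf b};R_0)$ vanishes for $t<s$, by \cite[Theorem 1.6.16]{BH}. Let $j\le s$, and assume that $H^t({\bf b};R_{j-1})=0$ for $t\le s-j$. Then no non-zero element of $R_{j-1}$ annihilates all coefficients of $a_j$. By McCoy's theorem, $a_j$ is a non-zero-divisor in $R_{j-1}[u_{j1},\dots,u_{jr}]$. This ring is free over $R_{j-1}$, so the long exact sequence gives $H^t({\bf b};R_j)=0$ for $t\le s-j-1$. The lemma follows by induction. $\square$

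\medskip
{\bf Proof of Corollary \ref{cor}(2).} We construct countable domains $A_n\subseteq A_{n-1}\subseteq\cdots\subseteq A_1$, together with ideals $I_i\subseteq A_i$ generated by weakly regular sequences of length $i$. Start with $A_n:=\mathbb Q[x_1,\dots,x_n]$ and $I_n:=(x_1,\dots,x_n)$.

Suppose that $i\ge 2$ and that $A_i$ and $I_i=(y_1,\dots,y_i)$ are given. Form the $A_i$-module $F:=F_{I_i}$ of Lemma \ref{flat} from these generators, and take the symmetric algebra
$$A_{i-1}:={\rm Sym}_{A_i}(F^{\oplus(i-1)}).$$
Let $a_j$ be the element $e$ in the $j$-th copy of $F$, and put $I_{i-1}:=(a_1,\dots,a_{i-1})$. The ring $A_{i-1}$ is the direct limit of the polynomial rings ${\rm Sym}_{A_i}(F_m^{\oplus(i-1)})$. So it is a countable domain, it is flat over $A_i$, and it has $A_i$ as a retract. In the $m$-th polynomial ring,
$$a_j=\sum_wy_wu_{jw},$$
where $w$ runs over the words of length $m$, $y_w$ is the corresponding product of the $y_l$, and the $u_{jw}$ are the variables. The $y_w$ include the weakly regular sequence $y_1^m,\dots,y_i^m$. By Lemma \ref{generic}, $a_1,\dots,a_{i-1}$ is weakly regular in each of these rings with $m\ge 1$, and hence in $A_{i-1}$.

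Now put $A:=A_1$. For $2\le i\le n$, let $\fd_i$ be the ideal of $A$ generated by $F_{I_i}^{\oplus(i-1)}\subseteq A_{i-1}$. Then
$$I_{i-1}A\subseteq\fd_i=I_i\fd_i\subseteq I_iA.$$
So the sets $Z_i:=V(I_iA)$ form a descending chain. The set $Z_n$ is not empty, because $A_n$ is a retract of $A$. A finitely generated ideal $I$ with $V(I)\subseteq Z_i$ contains a power of $I_iA$. By flatness, it therefore contains a weakly regular sequence of length $i$. It also satisfies $I\fd_i=\fd_i$ if $i\ge 2$.

By Lemma \ref{HS} and Theorem \ref{thA}(1), there is a good $n$-tilting module $T$ whose class corresponds to $(Z_i)$. By Lemma \ref{aisle}, $\pd(T)=n$ and $I_{i-1}A\in\cG_{i-1}$. Thus Theorem \ref{thB} shows that $T$ is homological. $\square$

\medskip
{\it Remark.} By \cite[Corollary 1.2(1)]{CX2a}, a good tilting module $T=M\oplus N$ is homological if $\pd(M)\le 1$ and the first syzygy of $N$ is finitely generated. Our examples are not of this form, so the converse of that result fails. Indeed, let $A$ be commutative, $\pd(T)=n\ge 2$, and $\fm\in Z_n$ a maximal ideal. The complex $A/\fm\otimesL_AT$ is non-zero and concentrated in degree $-n$. Given such a decomposition, we would have $\Tor_1^A(A/\fm,N)=0$ and $\Tor_n^A(A/\fm,N)\ne 0$. But $N$ is, up to projective summands, finitely presented. So the first condition makes $N_\fm$ free, which contradicts the second.

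\medskip
Two problems are not settled by our results. By Theorem \ref{thA}, the existence of a recollement $(*)$ is not invariant under equivalence of tilting modules, and we have no criterion deciding it for an individual module. In particular, we ask whether Corollary \ref{cor}(3) extends beyond Gorenstein rings.

\smallskip
{\bf Question 1.} Does every commutative noetherian ring with a regular sequence of length two have a good tilting module whose kernel is not a derived module category?

\smallskip
The proof of Theorem \ref{thB} uses commutativity throughout, which leads to the second problem.

\smallskip
{\bf Question 2.} Is there an analogue of Theorem \ref{thB} for algebras that are module-finite over a commutative noetherian ring?

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, Tilting modules and Gorenstein rings, \emph{Forum Math.} {\bf 18} (2006) 211--229.

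\bibitem{APST} L. Angeleri H\"ugel, D. Posp\'{\i}\v{s}il, J. \v{S}\v{t}ov\'{\i}\v{c}ek and J. Trlifaj, Tilting, cotilting, and spectra of commutative noetherian rings, \emph{Trans. Amer. Math. Soc.} {\bf 366} (2014) 3487--3517.

\bibitem{Bz} S. Bazzoni, Equivalences induced by infinitely generated tilting modules, \emph{Proc. Amer. Math. Soc.} {\bf 138} (2010) 533--544.

\bibitem{BMT} S. Bazzoni, F. Mantese and A. Tonolo, Derived equivalence induced by infinitely generated $n$-tilting modules, \emph{Proc. Amer. Math. Soc.} {\bf 139} (2011) 4225--4234.

\bibitem{BP} S. Bazzoni and A. Pavarin, Recollements from partial tilting complexes, \emph{J. Algebra} {\bf 388} (2013) 338--363.

\bibitem{BS} S. Bazzoni and J. \v{S}\v{t}ov\'{\i}\v{c}ek, All tilting modules are of finite type, \emph{Proc. Amer. Math. Soc.} {\bf 135} (2007) 3771--3781.

\bibitem{BBD} A. A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} {\bf 100} (1982).

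\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CX1} H. X. Chen and C. C. Xi, Good tilting modules and recollements of derived module categories, \emph{Proc. London Math. Soc.} {\bf 104} (2012) 959--996; arXiv:1012.2176.

\bibitem{CX2a} H. X. Chen and C. C. Xi, Ringel modules and homological subcategories, arXiv:1206.0522.

\bibitem{CX2} H. X. Chen and C. C. Xi, Good tilting modules and recollements of derived module categories, II, \emph{J. Math. Soc. Japan} {\bf 71} (2019) 515--554.

\bibitem{CX3} H. X. Chen and C. C. Xi, Symmetric subcategories, tilting modules, and derived recollements, \emph{Rev. Mat. Iberoam.} {\bf 39} (2023) 1771--1812.

\bibitem{EJ} E. E. Enochs and O. M. G. Jenda, \emph{Relative homological algebra}, de Gruyter, 2000.

\bibitem{FS} L. Fuchs and L. Salce, $S$-divisible modules over domains, \emph{Forum Math.} {\bf 4} (1992) 383--394.

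\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second edition, de Gruyter, 2012.

\bibitem{Ho} M. Hochster, Properties of Noetherian rings stable under general grade reduction, \emph{Arch. Math.} {\bf 24} (1973) 393--396.

\bibitem{Hr} M. Hrbek, One-tilting classes and modules over commutative rings, \emph{J. Algebra} {\bf 462} (2016) 1--22.

\bibitem{HS} M. Hrbek and J. \v{S}\v{t}ov\'{\i}\v{c}ek, Tilting classes over commutative rings, \emph{Forum Math.} {\bf 32} (2020) 235--267; arXiv:1701.05534.

\bibitem{Ke} B. Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 27} (1994) 63--102.

\bibitem{Ne} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 25} (1992) 547--566.

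\bibitem{PX} S. Y. Pan and H. B. Xu, Recollements of derived categories from $n$-term big tilting complexes, arXiv:2608.19921.

\bibitem{PS} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, The tilting-cotilting correspondence, \emph{Int. Math. Res. Not.} (2021), no. 1; arXiv:1710.02230.

\bibitem{Ri} J. Rickard, Morita theory for derived categories, \emph{J. London Math. Soc.} {\bf 39} (1989) 436--456.

\bibitem{Th} R. W. Thomason, The classification of triangulated subcategories, \emph{Compositio Math.} {\bf 105} (1997) 1--27.

\bibitem{Yang} D. Yang, Recollements from generalized tilting, \emph{Proc. Amer. Math. Soc.} {\bf 140} (2012) 83--91.

\end{thebibliography}
}

\end{document}
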